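# Analytical Theory of Universal Conductance Fluctuation in Three-dimensional Topological Semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the amplitude of universal conductance fluctuation (UCF) in diffusive Dirac, Weyl and nodal line semimetals. For a Weyl semimetal carrying current along its node axis, we obtain the variance for any cross-section and to all orders in the anomalous Hall angle. It decreases strictly with the Hall angle and stays above the quasi-1D value, so the chiral motion of Fermi arcs suppresses the fluctuation. In wide samples the arcs control a surface term, found in closed form, which changes sign at a Hall angle of $67.3^\circ$. For nodal line semimetals with weak short-range disorder, we obtain the amplitude at every spin-orbit coupling (SOC) strength and Fermi energy. It grows linearly at strong SOC, in line with the increase found in simulations. However, it is not monotonic in general, and it is not determined by the Fermi surface shape.

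## I. Introduction

Weyl and Dirac semimetals have bands that touch at isolated points, and their surfaces carry Fermi arcs. In nodal line semimetals the bands touch along a closed curve [1]. Both features affect how electrons diffuse, and hence how their paths interfere in a phase-coherent sample.

In the Altshuler-Lee-Stone theory [2], this interference gives the zero-temperature conductance a variance

$$
\Delta G^2=c^2\,\frac{ks^2}{\beta}, \tag{1}
$$

with $G$ in units of $e^2/h$. Here $k$ counts independent sectors, $s$ is the level degeneracy, and $\beta=1,2,4$ labels the symmetry class. For an ordinary metal of length $L$, $c^2=12\sum_j\lambda_j^{-2}$, where $\lambda_j$ are the eigenvalues of the diffusion operator in units of $D_z/L^2$. A quasi-1D wire has $c^2=2/15$.

Hu, Liu, Jiang and Xie [3] tested Eq. (1) numerically in topological semimetals. It held for thin Dirac and Weyl wires, whereas in nodal line semimetals $\Delta G$ grew with the SOC strength. They proposed that flattening the Fermi surface along the current enhances the UCF, and supported this with the anisotropic diffusion equation of a parabolic band. Yang *et al.* [4] developed that theory for ellipsoidal Fermi surfaces and treated other shapes numerically. An analytical study exists for 2D semi-Dirac fermions [5]. These works do not give the amplitude for the nodal line model.

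Ref. [3] also raised the question of how Fermi arcs enter the UCF. Chiral boundary states tilt the boundary condition for diffusion [6]. Xiong, Read and Stone [7] showed that they also generate new vertices. For a 2D sample they computed the variance to second order in the Hall ratio and found an increase. The fluctuations of a chiral surface around an insulating bulk are known as well [8]. A Weyl metal differs from both cases, since its chiral surface is coupled to a conducting 3D bulk.

In this article we treat both problems analytically. We find $c$ at arbitrary Hall angle [Eq. (7)] and show that it decreases with that angle for every cross-section [Eq. (8)]. We then find the nodal line amplitude [Eqs. (11) and (15)]. It reproduces the growth with SOC, but also shows that the shape rule can predict the wrong sign.

Section II specifies the model and the established results we use, and Sec. III fixes the symmetry indices. Dirac/Weyl and nodal line semimetals are treated in Secs. IV and V, and we conclude in Sec. VI. Longer derivations are in the Appendix.

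## II. Model and method

We use the continuum Hamiltonian of Ref. [3], with $\hbar=1$. Its upper block is

$$
H_\uparrow=M\tau_z+A(k_x\tau_x-k_y\tau_y)-Bk_z\tau_y,\qquad
M=-m+m_\perp k_\perp^2+m_\parallel k_z^2, \tag{2}
$$

where $\tau_\alpha$ are Pauli matrices and $m,m_\perp,m_\parallel>0$. The lower block is its time reverse, and a further SOC $D$ can couple the two. Setting $B=0$ gives a Dirac/Weyl semimetal, and $A=D=0$ gives a nodal line semimetal. The disorder is scalar, with $\langle U(\mathbf r)U(\mathbf r')\rangle=w\,\delta(\mathbf r-\mathbf r')$. The Fermi energy is $E>0$.

The sample occupies $0<z<L$ and has an arbitrary cross-section, insulating side walls and ideal end contacts. We work in the diffusive limit, in which a metallic sample is enlarged at fixed shape. Corrections are then small in the inverse conductance and in the ratio of mean free path to size.

On large scales the material is described by conductivities $\sigma_x,\sigma_y,\sigma_z$ and a Hall conductivity $\sigma_H=\sigma_{xy}$, in units of $e^2/h$. They may depend on $x$ and $y$, which allows for enhanced conduction along the wall. We assume that they are bounded and that the $\sigma_\alpha$ are bounded away from zero.

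Besides Eq. (1), we use two established results. First, a unitary metal is described by the replica sigma model with weight $e^{-F}$ [9,10],

$$
F=\frac18\int d^3r\Big\{\sum_\alpha\sigma_\alpha\operatorname{Tr}(\partial_\alpha Q)^2+\sigma_H\operatorname{Tr}Q[\partial_xQ,\partial_yQ]\Big\}. \tag{3}
$$

Here $Q\in U(2N)/U(N)\times U(N)$ and $N\to0$. Altland and Bagrets [10] derived this action for Weyl metals with internode scattering. For uniform $\sigma_H$ the last term acts only at the wall, where it describes the chiral arcs.

Second, twisted boundary conditions generate the statistics of the transmission matrix $t$ [11]. Let $\hat\theta=\operatorname{diag}(\theta_1,\theta_2,0,\dots)$ and impose

$$
Q|_{z=0}=\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q|_{z=L}=\begin{pmatrix}\cos\hat\theta&\sin\hat\theta\\ \sin\hat\theta&-\cos\hat\theta\end{pmatrix}. \tag{4}
$$

The partition function is then

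$$
Z=\Big\langle\prod_{a=1,2}\det\big[1-\sin^2(\theta_a/2)\,t^\dagger t\big]\Big\rangle . \tag{5}
$$

Since $G=\operatorname{Tr}t^\dagger t$, the variance is 16 times the coefficient of $\theta_1^2\theta_2^2$ in $\ln Z$.

## III. Symmetry analysis

The indices below agree with the level statistics of Ref. [3]. Short-range disorder mixes the nodes, so each block is a single sector.

For $B=0$, $H_\uparrow$ has Weyl nodes at $k_z=\pm k_W$, with $k_W=\sqrt{m/m_\parallel}$. It is unitary, with $(k,s,\beta)=(1,1,2)$. For weak disorder and $E$ near the nodes, $|\sigma_H|=k_W/\pi$ [12], which is the number of arc modes per unit length.

For $D=0$ the two blocks have opposite $\sigma_H$. Time reversal makes their conductances equal in each sample, so the Dirac semimetal has $(1,2,2)$. For $D\neq0$ the blocks mix, giving $(1,2,4)$ and $\sigma_H=0$.

For $A=0$, $H_\uparrow+U$ is a real operator. The nodal line block therefore has $(1,1,1)$ and $\sigma_H=0$.

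## IV. Conductance fluctuation in Dirac/Weyl semimetals

Define the diffusion operator $\mathcal L$, on functions vanishing at the contacts, by

$$
\langle\chi|\mathcal L|\psi\rangle=\int d^3r\Big[\sum_\alpha\sigma_\alpha\,\partial_\alpha\chi^*\partial_\alpha\psi+\sigma_H(\partial_y\chi^*\partial_x\psi-\partial_x\chi^*\partial_y\psi)\Big]. \tag{6}
$$

It is real but not Hermitian. The twist in Eq. (4) runs along $z$, so the Hall term does not alter the saddle point, and the Gaussian fluctuations can be integrated at any $\sigma_H$. Appendix A gives

$$
\boxed{\,c^2=4\operatorname{Tr}K^2+8\operatorname{Tr}KK^\dagger,\qquad K=L^{-2}\sigma_z^{1/2}\mathcal L^{-1}\sigma_z^{1/2}.\,} \tag{7}
$$

For $\sigma_H=0$ this is the usual $12\sum_j\lambda_j^{-2}$. For $\sigma_H\ne0$ the second trace also depends on the overlaps of the eigenfunctions, so inserting modified eigenvalues into the usual sum does not give the variance.

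Now replace a nonzero $\sigma_H$ by $\lambda\sigma_H$, keeping the $\sigma_\alpha$ fixed. We prove in Appendix B that, for every cross-section and conductivity profile,

$$
\boxed{\,\frac{dc^2}{d\lambda}<0\quad(\lambda>0),\qquad \frac{2}{15}<c^2(\lambda)<c^2(0).\,} \tag{8}
$$

Thus the chiral motion of the arcs always reduces the UCF. This is opposite to the effect found in Ref. [7], where the current lies in the Hall plane. Physically, the arcs carry electrons around the sample and average out differences between parts of the wall.

Equation (8) also explains why thin wires show no trace of the arcs. As the wire narrows, $c^2(0)\to2/15$, and so $c^2\to2/15$ uniformly in the Hall angle.

For explicit results, take uniform conductivities with $\sigma_x=\sigma_y=\sigma_\perp$, and set

$$
r=\sigma_z/\sigma_\perp,\qquad \gamma=\tan\theta_H=\sigma_H/\sigma_\perp .
$$

Measure $z$ in units of $L$, and $x,y$ in units of $L/\sqrt r$. Then $K=(-\nabla^2)^{-1}$, with the condition $\partial_n\psi=\gamma\,\partial_s\psi$ relating the normal and tangential derivatives at the wall.

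A cylinder of rescaled radius $R$ is solvable (Appendix C). Let $p=n\pi$, $q=l/R$ and $f=pI_l'(pR)/I_l(pR)$, where $I_l$ is a modified Bessel function. With dots denoting $\partial/\partial(p^2)$,

$$
c^2=\sum_{n\ge1}\sum_{l\in\mathbb Z}\left[\sum_{i\ge1}\frac{12}{(p^2+j_{l,i}^2/R^2)^2}+\frac{4\dot f^2-12f\ddot f}{f^2+\gamma^2q^2}+\frac{8f^2\dot f^2}{(f^2+\gamma^2q^2)^2}\right], \tag{9}
$$

where $j_{l,i}$ are the positive zeros of $J_l$.

For a smooth cross-section whose rescaled dimensions are much larger than $1/\cos\theta_H$, with area $\mathcal A$ and perimeter $\mathcal P$, Appendix C gives

$$
c^2=\frac{\mathcal A}{2\pi}+\frac{\zeta(3)}{\pi^3}\left[\frac{2\cos\theta_H}{1+\cos\theta_H}+\frac{\cos\theta_H}{2}-\frac34\right]\mathcal P+O(1). \tag{10}
$$

The bracket falls from $3/4$ to $-3/4$ as $\theta_H$ goes from $0$ to $90^\circ$. It vanishes at

$$
\cos\theta_H=\frac{\sqrt{73}-7}{4},\qquad \theta_H\approx67.3^\circ .
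$$

Periodic boundary conditions leave only the area term. In an ordinary metal, open walls give larger fluctuations than periodic ones, a property used as a diagnostic in Ref. [3]. In a wide Weyl sample this order is reversed above $67.3^\circ$.

These formulas use only the large-scale conductivities and do not require weak disorder. They therefore cover dirty Weyl metals, where $\gamma$ need not be small, and ordinary metals in a magnetic field along $z$.

## V. Conductance fluctuation in topological nodal line semimetals

Here $\sigma_H=0$. Anisotropy is then equivalent to a change of shape [3,4,13]: a box has the rescaled sides $a_\alpha=(L_\alpha/L)\sqrt{\sigma_z/\sigma_\alpha}$. The standard mode sum can be resummed (Appendix D) as

$$
c^2=\frac{a_xa_y}{2\pi}+\frac{3\zeta(3)}{2\pi^3}(a_x+a_y)+\frac1{30}+\delta . \tag{11}
$$

The remainder $\delta>0$ is given exactly by Eq. (D2). It is exponentially small at large $a_\alpha$, and below $2.5\%$ of $c^2$ for $a_x,a_y\geq1$. Every transverse eigenvalue decreases with $a_\alpha$, so $c$ increases strictly with $r$. It remains to find $r$.

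We now assume weak disorder, so that the Boltzmann equation applies. Consider any band $\epsilon(\mathbf k)$ with pseudospin angle $\varphi(\mathbf k)$ in the $\tau_z$–$\tau_y$ plane. Let $\epsilon$ be even in each $k_\alpha$, and let $\varphi$ be odd in $k_z$ and even in $k_x,k_y$. The squared overlap of two states is $[1+\cos(\varphi-\varphi')]/2$. The vector mean free path $\ell_\alpha$ therefore obeys

$$
v_\alpha=\pi w\mathcal N\big\langle[1+\cos(\varphi-\varphi')](\ell_\alpha-\ell'_\alpha)\big\rangle',\qquad \sigma_\alpha=2\pi\mathcal N\langle v_\alpha\ell_\alpha\rangle . \tag{12}
$$

Here $\mathcal N$ is the density of states, and brackets denote the Fermi surface average weighted by it.

Put $\kappa=\langle\cos\varphi\rangle$ and $\rho=1+\kappa\cos\varphi$. For $\alpha=x,y$ the scattering-in term vanishes by parity. For $\alpha=z$ only its $\sin\varphi$ part survives, and

$$
\pi w\mathcal N\rho\,\ell_z=v_z+b\sin\varphi,\qquad b=\pi w\mathcal N\langle\ell_z\sin\varphi\rangle .
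$$

Multiplying by $\sin\varphi/\rho$ and averaging determines $b$. Hence

$$
\sigma_{x,y}=\frac2w\Big\langle\frac{v_{x,y}^2}{\rho}\Big\rangle,\qquad
\sigma_z=\frac2w\left[\Big\langle\frac{v_z^2}{\rho}\Big\rangle+\frac{\langle v_z\sin\varphi/\rho\rangle^2}{1-\langle\sin^2\varphi/\rho\rangle}\right]. \tag{13}
$$

The last term is the vertex correction. Equation (13) also applies to the lattice model of Ref. [3] and, with $\varphi=0$, to the non-ellipsoidal single bands of Ref. [4].

For Eq. (2), the Fermi surface is $M=E\cos\varphi$, $Bk_z=E\sin\varphi$. Equivalently,

$$
m_\perp k_\perp^2=h(\varphi)\equiv m+E\cos\varphi-\frac{m_\parallel E^2}{B^2}\sin^2\varphi . \tag{14}
$$

The map $(k_\perp^2,k_z)\mapsto(M,Bk_z)$ has a constant Jacobian. The average is therefore *uniform* in $\varphi$ over the set $h\ge0$, whatever the topology of the Fermi surface. The velocities are

$$
v_x=2m_\perp k_x\cos\varphi,\qquad v_z=\Big(B+\frac{2m_\parallel E}{B}\cos\varphi\Big)\sin\varphi ,
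$$

which gives

$$
\boxed{\,r=\frac{\langle v_z^2/\rho\rangle+\langle v_z\sin\varphi/\rho\rangle^2\big/\big(1-\langle\sin^2\varphi/\rho\rangle\big)}{2m_\perp\langle h\cos^2\varphi/\rho\rangle}.\,} \tag{15}
$$

The disorder strength has cancelled. All averages are elementary, being combinations of $\mathcal I_j=\langle\cos^j\varphi/\rho\rangle$, which obey $\mathcal I_j+\kappa\,\mathcal I_{j+1}=\langle\cos^j\varphi\rangle$. Equations (1), (11) and (15) thus give $\Delta G$ with no free parameter.

First take $E>m$, as in the simulations. The allowed set is $|\varphi|\le\varphi_0$, with $h(\varphi_0)=0$. Then $\kappa=\sin\varphi_0/\varphi_0$ and

$$
\mathcal I_0=\frac{2}{\varphi_0\sqrt{1-\kappa^2}}\arctan\left(\sqrt{\frac{1-\kappa}{1+\kappa}}\tan\frac{\varphi_0}{2}\right).
$$

As $B\to0$, Eq. (15) reduces to the ellipsoid result $m_\parallel/m_\perp$. At large $B$, $\cos\varphi_0\to-m/E$ and

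$$
r\simeq\frac{(\mathcal I_0-\mathcal I_2)\,B^2}{2m_\perp(1-\mathcal I_0+\mathcal I_2)(m\,\mathcal I_2+E\,\mathcal I_3)} . \tag{16}
$$

By Eq. (11), $\Delta G$ grows linearly in $B$. This continues while $\ell_z\sim m_\perp B^2/(wE)$ remains much shorter than $L$.

Ref. [3] used $m=0.4$, $m_\perp=m_\parallel=E=0.5$ and $L_x/L=L_y/L=3/20$. These values give $\mathcal I_0=0.963$, $\mathcal I_2=0.367$, $\mathcal I_3=0.154$ and $r\simeq6.6B^2$. The wire thus becomes an effective cube at $B\approx2.6$, and the simulations leave the quasi-1D value between $B=2$ and $3$. The scales agree, although our curve rises earlier. We do not claim a quantitative fit, since the simulations use a lattice and strong disorder.

Next take $E<m$. The function $h$ is quadratic in $\cos\varphi$, and it is positive for all $\varphi$ exactly when

$$
B^2>B_L^2=2m_\parallel\big(m-\sqrt{m^2-E^2}\big).
$$

The Fermi surface is then a torus, $\rho=1$, and Eq. (15) becomes

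$$
r=\frac{4B^4+2m_\parallel^2E^2}{m_\perp(4mB^2-m_\parallel E^2)} . \tag{17}
$$

As $E\to0$ this tends to $B^2/(mm_\perp)$, in agreement with the known diffusion constants of a thin torus [14]. We can now test the shape rule in three ways.

*The rule can give the wrong sign.* The torus has half-height $E/B$ and outer radius $\sqrt{(m+E)/m_\perp}$, so increasing $B$ always flattens it. Yet Eq. (17) decreases until

$$
B_*^2=\frac{m_\parallel E}{4m}\Big(E+\sqrt{E^2+8m^2}\Big),\qquad r(B_*)=\frac{2B_*^2}{mm_\perp}. \tag{18}
$$

With $x=E/m$, the condition $B_*>B_L$ reads $(1+\sqrt{1+8/x^2})(1+\sqrt{1-x^2})>8$. The left side decreases with $x$ and equals $8.14$ at $x=3/4$. Hence, for every $E\le3m/4$, $\Delta G$ *falls* throughout $B_L<B<B_*$ and rises afterwards. The effect can be large: for $E\ll m$, $r$ drops from $2m_\parallel/(3m_\perp)$ to $\sqrt2\,m_\parallel E/(mm_\perp)$.

*The shape can change without bound while the UCF stays finite.* Lowering $E$ at fixed $B$ makes the ratio of radius to height diverge. Meanwhile $r$, and hence $\Delta G$, tends to a constant.

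*The UCF can change without bound at fixed shape.* Take a spherical Fermi surface with $\varphi=(\pi/2)\tanh(k_z/k_0)$. The band energies and the symmetry class do not depend on $k_0$. As $k_0\to0$, we have $\rho\to1$, $\langle\sin^2\varphi\rangle\to1$ and $\langle v_z\sin\varphi\rangle\to\langle|v_z|\rangle$. By Eq. (13), $r$ diverges, because states moving in opposite directions along $z$ become orthogonal. So $\Delta G$, taken in the diffusive limit at each $k_0$, has no upper bound in terms of the band energies and the sample shape.

## VI. Conclusions and discussions

For current along the symmetry axis, the UCF of a topological semimetal is fixed by the symmetry indices, the geometry and the conductivity tensor, including its Hall part. In Weyl semimetals the Hall part always lowers the variance and can reverse the sign of the surface term. In nodal line semimetals the amplitude is linear in strong SOC, and it has a minimum at intermediate SOC when the Fermi level is close enough to the line. The Fermi surface shape is a reliable guide for parabolic bands, but not in general.

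The conductivities can be measured separately, so Eqs. (9)–(11) can be tested without fitting. Our derivations hold in the diffusive limit of the sigma model, and Eqs. (12)–(18) also require weak disorder. We have not treated dephasing, smooth disorder that conserves the valley index, or the case with both $A$ and $B$ nonzero, where the node axis is tilted from the current.

## Appendix

### A. Derivation of Eq. (7)

Write

$$
Q=e^{zT}Q'e^{-zT},\qquad T=\frac1{2L}\begin{pmatrix}0&-\hat\theta\\ \hat\theta&0\end{pmatrix},\qquad
Q'=\Lambda\sqrt{1-V^2}+V,\qquad V=\begin{pmatrix}0&\xi\\ \xi^\dagger&0\end{pmatrix}.
$$

Equation (4) becomes $\xi=0$ at both contacts, and the measure does not depend on $\hat\theta$. The rotation depends only on $z$, so it drops out of the transverse and Hall terms. To second order,

$$
\operatorname{Tr}(\partial_\alpha Q')^2=2\operatorname{Tr}\partial_\alpha\xi\,\partial_\alpha\xi^\dagger,\qquad
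\operatorname{Tr}Q'[\partial_xQ',\partial_yQ']=2\operatorname{Tr}(\partial_x\xi\,\partial_y\xi^\dagger-\partial_y\xi\,\partial_x\xi^\dagger).
$$

The longitudinal term is

$$
\operatorname{Tr}(\partial_zQ)^2=\operatorname{Tr}(\partial_zQ')^2+2\operatorname{Tr}T[Q',\partial_zQ']+\operatorname{Tr}[T,Q']^2 .
$$

In the middle term, the part linear in $V$ is a total $z$ derivative. Its quadratic part vanishes, being the trace of a block off-diagonal matrix. The last term has no linear part, and its quadratic part is $2\operatorname{Tr}(TV)^2+2\operatorname{Tr}T^2V^2$.

Thus $\xi=0$ is a saddle point. Its action is proportional to $\theta_1^2+\theta_2^2$ and does not affect the variance. The quadratic action is

$$
F_2=\frac14\sum_{ab}\Big\{\langle\xi_{ab}|\mathcal L|\xi_{ab}\rangle-\int d^3r\,\frac{\sigma_z}{4L^2}\big[(\theta_a^2+\theta_b^2)|\xi_{ab}|^2-2\theta_a\theta_b\operatorname{Re}\xi_{ab}\xi_{ba}\big]\Big\}.
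$$

Higher orders are suppressed by the inverse conductance.

Only $\xi_{12}$ and $\xi_{21}$ involve both angles. In the variables $(\xi_{12},\xi_{21}^*)$ their kinetic operators are $\mathcal L$ and $\mathcal L^T=\mathcal L^\dagger$. With $\mu=(\theta_1^2+\theta_2^2)/4$ and $\nu=\theta_1\theta_2/2$, the Gaussian integral gives

$$
\ln Z_{12}=-\operatorname{Tr}\ln\begin{pmatrix}1-\mu K&\nu K\\ \nu K^\dagger&1-\mu K^\dagger\end{pmatrix}. \tag{A1}
$$

The term linear in $\mu$ has no mixed part. Since $K$ is real, the fourth-order term in the angles is $\mu^2\operatorname{Tr}K^2+\nu^2\operatorname{Tr}KK^\dagger$. Both traces converge in three dimensions.

The coefficients of $\theta_1^2\theta_2^2$ in $\mu^2$ and $\nu^2$ are $1/8$ and $1/4$. Therefore $\Delta G^2=2\operatorname{Tr}K^2+4\operatorname{Tr}KK^\dagger$, which is Eq. (7) with $ks^2/\beta=1/2$.

### B. Proof of Eq. (8)

Let $\mathcal L_0>0$ be the operator at $\sigma_H=0$. The Hall form is anti-Hermitian and is bounded by a multiple of the form of $\mathcal L_0$. Hence

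$$
\mathcal L=\mathcal L_0^{1/2}(1+i\lambda X)\mathcal L_0^{1/2},
$$

with $X$ bounded, Hermitian and nonzero. Write $(1+i\lambda X)^{-1}=C-iS$, where $C=(1+\lambda^2X^2)^{-1}$ and $S=\lambda XC$.

The operator $Y=L^{-2}\mathcal L_0^{-1/2}\sigma_z\mathcal L_0^{-1/2}$ is positive, injective and Hilbert-Schmidt. For bounded real functions $g_1,g_2$ of $X$, define

$$
(g_1,g_2)=\operatorname{Tr}(g_1Yg_2Y)=\iint g_1(x)g_2(x')\,dW(x,x').
$$

Here $dW=\operatorname{Tr}[P(dx)YP(dx')Y]$, and $P$ is the spectral measure of $X$. The measure $W$ is symmetric and nonnegative. In addition, $(g,g)=\operatorname{Tr}(Y^{1/2}gY^{1/2})^2\ge0$ for $g$ of any sign.

Cyclicity of the trace and the reality of $\operatorname{Tr}K^2$ give $\operatorname{Tr}K^2=(C,C)-(S,S)$ and $\operatorname{Tr}KK^\dagger=(C,C)+(S,S)$. Thus

$$
c^2=12(C,C)+4(S,S).
$$

Using $\lambda\partial_\lambda C=-2S^2$ and $\lambda\partial_\lambda S=2SC-S$, and completing a square, we find

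$$
\lambda\partial_\lambda c^2=-48(C,S^2)+8(SC,SC)-8(S-SC,S-SC).
$$

The last term is nonpositive. For the middle term, use the pointwise bound

$$
2S(x)C(x)S(x')C(x')\le C(x)^2S(x')^2+C(x')^2S(x)^2 .
$$

Together with $0<C\le1$, it gives $(SC,SC)\le(C^2,S^2)\le(C,S^2)$. Hence

$$
\lambda\partial_\lambda c^2\le-40(C,S^2)=-40\,\|C^{1/2}YS\|_{\rm HS}^2<0 .
$$

The inequality is strict because $C$ and $Y$ are injective and $S\ne0$.

For the lower bound, note that $\sigma_z^{1/2}\sin(n\pi z/L)$ is an eigenfunction of both $K$ and $K^\dagger$, with eigenvalue $(n\pi)^{-2}$. These functions decouple from their orthogonal complement and contribute $12\sum_n(n\pi)^{-4}=2/15$. On the complement, split $K$ into Hermitian and anti-Hermitian parts $K_h$ and $K_a$. The remaining contribution is $12\|K_h\|_{\rm HS}^2+4\|K_a\|_{\rm HS}^2>0$. ∎

### C. Cylinder and surface term

For a circular or flat wall, fix the mode $\sin(pz)\,e^{iqs}$. Let $K_D$ be the transverse Green's function that vanishes on the wall. Let $u$ solve $(-\nabla_\perp^2+p^2)u=0$, with boundary value proportional to $e^{iqs}$ and unit norm on the wall. Define $f$ by $\partial_nu=fu$ there.

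Green's identity gives $\dot f=\langle u|u\rangle$. Since $\dot u=-K_Du$, we also have $\ddot f=-2\langle u|K_D|u\rangle$.

To solve the diffusion equation with source $g$, try $\psi=K_Dg+\eta u$. By Green's identity, the wall condition becomes $\eta(f-i\gamma q)=\langle u|g\rangle$. Therefore

$$
K=K_D+\frac{|u\rangle\langle u|}{f-i\gamma q}.
$$

With $\mathcal D=f^2+\gamma^2q^2$, the traces in this sector are

$$
\operatorname{Re}\operatorname{Tr}K^2=\operatorname{Tr}K_D^2-\frac{f\ddot f}{\mathcal D}+\frac{\dot f^2(2f^2-\mathcal D)}{\mathcal D^2},\qquad
\operatorname{Tr}KK^\dagger=\operatorname{Tr}K_D^2-\frac{f\ddot f}{\mathcal D}+\frac{\dot f^2}{\mathcal D}.
$$

For a disk, $u$ has the radial profile $I_l$. Substitution into Eq. (7) yields Eq. (9).

For a flat wall, $f=\sqrt{p^2+q^2}$ and $\mathcal D=p^2+q^2/\cos^2\theta_H$. The poles in $q$ show that the kernel decays along the wall within a length $1/(p\cos\theta_H)$. A much larger cross-section can therefore be treated as locally flat, with curvature contributing at order unity. Per unit length of wall, the terms beyond $K_D$ give

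$$
\int\frac{dq}{2\pi}\Big[\frac4{f^2\mathcal D}+\frac2{\mathcal D^2}\Big]=\frac1{p^3}\Big[\frac{2\cos\theta_H}{1+\cos\theta_H}+\frac{\cos\theta_H}2\Big].
$$

By the method of images,

$$
12\operatorname{Tr}K_D^2\simeq\frac{3\mathcal A}{\pi p^2}-\frac{3\mathcal P}{4p^3}.
$$

Summing over $p=n\pi$ gives Eq. (10).

### D. The box without Hall effect

The eigenvalues are $p^2+\pi^2(j_x^2/a_x^2+j_y^2/a_y^2)$, with $p=n\pi$, $n\geq1$ and $j_\alpha\ge0$. Use $\lambda^{-2}=\int_0^\infty y\,e^{-\lambda y}dy$ and the Poisson formula

$$
\sum_{j\ge0}e^{-\pi^2j^2y/a^2}=\frac12+\frac{a}{2\sqrt{\pi y}}\sum_{l\in\mathbb Z}e^{-l^2a^2/y}. \tag{D1}
$$

Integrating over $y$ gives

$$
c^2=\frac1{30}+\frac32\sum_{\alpha,n,l}\frac{a_\alpha(1+2p|l|a_\alpha)}{p^3}\,e^{-2p|l|a_\alpha}
+\frac{3a_xa_y}{\pi}\sum_{n,l,l'}\frac{2pd\,\mathsf K_1(2pd)}{p^2}. \tag{D2}
$$

Here $d^2=l^2a_x^2+l'^2a_y^2$, $\mathsf K_1$ is a modified Bessel function, and $x\mathsf K_1(x)\to1$ as $x\to0$.

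The terms with $l=l'=0$ are those displayed in Eq. (11), and the rest form $\delta$. Both $(1+x)e^{-x}$ and $x\mathsf K_1(x)$ are decreasing. The relative corrections for $a_\alpha\ge1$ are thus largest at $a_x=a_y=1$, where they are $2.3\%$ in the first sum and $1.6\%$ in the second. The perimeter term agrees with Eq. (10) at $\theta_H=0$, which checks Appendix C independently.
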